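\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{Le}{Lemma}
\numberwithin{equation}{section}

\title{$N$-Soliton Solutions of Local Hirota Bilinear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"{u}rses and Pekcan introduced a local sixth order Hirota bilinear equation in $(2+1)$-dimensions with twelve constants, and gave its one- and two-soliton solutions. We show that for generic values of the constants this equation has $N$-soliton solutions for every $N$, although it is not Hirota integrable, and we determine all of them when the number of different solitons is large. The wave vectors of such a solution lie in one of two explicit planes. On these planes the equation reduces to known equations of the BKP hierarchy. We also prove that a generic local equation of order $m\geq 8$ has no solution of Hirota's form with more than $m(3m-4)^2$ different wave numbers. Hence six is the highest order at which a generic local equation has arbitrarily many different solitons. All genericity conditions are explicit.
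\end{abstract}

\section{Introduction}

A Hirota bilinear equation has one- and two-soliton solutions whether or not it is integrable \cite{Hbook}. The difficulties begin with the third soliton. Let $P$ be an even polynomial in $p=(k,l,\omega)$ with $P(0)=0$, and consider
\begin{equation}\label{hir}
P(D_x,D_y,D_t)\{f\cdot f\}=0,\qquad u=2(\ln f)_x .
\end{equation}
We call wave vectors $p_1,\dots,p_N\in\mathbb{C}^3$ \emph{admissible} if $k_i\neq0$, $P(p_i)=0$, and $P(p_i+p_j)\neq0$ for $i\neq j$. They define the function
\begin{equation}\label{fN}
f=\sum_{I\subseteq\{1,\dots,N\}}\ \prod_{\substack{i<j\\ i,j\in I}}A_{ij}\ \prod_{i\in I}e^{\theta_i},\qquad
A_{ij}=-\frac{P(p_i-p_j)}{P(p_i+p_j)},
\end{equation}
where $\theta_i=k_ix+l_iy+\omega_it+\theta_i^0$. By an \emph{$N$-soliton solution} we mean a function (\ref{fN}) which solves (\ref{hir}) for all phase constants $\theta_i^0$. The resonant value $A_{ij}=0$ is allowed. The equation is \emph{Hirota integrable} if (\ref{fN}) is a solution for every finite set of zeros of $P$ for which the $A_{ij}$ are defined.

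Most of the literature is about Hirota integrability. Hietarinta \cite{Hiet} searched for the equations whose three-soliton condition holds identically. The higher conditions were studied by Newell and Zeng \cite{NZ} and by Ma \cite{Ma}, and forms of high order by G\"{u}rses and Pekcan \cite{GP2}. Recently Shi \cite{Shi1}--\cite{Shi3} classified several families of components of $P=0$ on which the three-soliton condition holds. He also proved that for irreducible $P$ this condition implies all higher ones. In these classifications the wave vectors fill a whole component of $P=0$.

A non-integrable equation may still have multi-soliton solutions with constrained wave vectors \cite{Hiet2}, \cite{Pek}. An early example is due to Ramani \cite{Ram}; see also the account in \cite{Shi2}. Here we ask which solutions of this kind a given equation has, with no assumption on the form of the constraints.

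Our starting point is the local equation of G\"{u}rses and Pekcan \cite{GP}, which contains twelve constants. They obtained its solutions with $N\le2$, observed that three unconstrained solitons require conditions on the constants, and left the matter for later work. We leave the constants free. Our results are as follows.

\vspace{0.2cm}
\noindent{\bf 1. Solutions with any number of solitons}: For all values of the twelve constants there is a plane of wave vectors on which the equation is Hirota integrable. Generically there are two such planes, and for real constants both give real nonsingular $N$-soliton solutions for every $N$ (Theorem \ref{T1}). This part is a reduction to known equations.

\vspace{0.2cm}
\noindent{\bf 2. Completeness of the two families}: If two explicit quantities $\delta$ and $\Delta$ are nonzero, then every soliton solution with more than $1176$ different $k_i$ belongs to one of these two planes (Theorem \ref{T2}). Not even one of its wave vectors can lie outside the plane. Neither condition can be dropped.

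\vspace{0.2cm}
\noindent{\bf 3. The threshold is at order six}: For a local equation of order $m\ge8$ satisfying three explicit inequalities, the $k_i$ of a soliton solution take at most $m(3m-4)^2$ values (Theorem \ref{T3}).

\vspace{0.2cm}
For the last two results we show that a single solution with many solitons produces a space curve on which the three-soliton condition holds. We then follow this curve to infinity. There we rescale the curve, send one wave vector to infinity, or let two wave vectors collide. Shi \cite{Shi2}, \cite{Shi3} uses these three devices for components of $P=0$. The Appendix contains the computations for the limiting forms that arise.

\section{Local equations}

\subsection{The local equation of order six}

The equation of \cite{GP} is (\ref{hir}) with
\begin{equation}\label{P6}
P=Q+k^3w+k^5z,
\end{equation}
where
\begin{align*}
&Q=a_0\omega^2+a_1k^2+a_2l^2+a_3k\omega+a_4l\omega+a_5kl,\\
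&w=b_0l+b_1\omega+b_2k,\qquad z=c_0k+c_1\omega+c_2l.
\end{align*}
The forms $k$ and $z$ vanish at $e=(0,c_1,-c_2)$. We put
\begin{equation}
\delta=Q(e)=a_0c_2^2-a_4c_1c_2+a_2c_1^2,\qquad \beta=w(e)=b_0c_1-b_1c_2 .
\end{equation}
Let $\delta\neq0$. We write $\Pi_\lambda$ for the plane $z=\lambda k$, and $Q(\cdot,\cdot)$ for the symmetric bilinear form of $Q$. There is exactly one vector $v$ with $k(v)=1$, $z(v)=-2\beta^2/\delta$, and $Q(v,e)=0$. We define
\begin{equation}
\Delta=\delta\,w(v)^2+9\beta^2Q(v).
\end{equation}

\subsection{Local equations of higher order}

The analogue of (\ref{P6}) of order $m=2n$ is
\begin{equation}\label{Pm}
P=Q+k^3L_2+k^5L_3+\dots+k^{2n-1}L_n,
\end{equation}
with arbitrary linear forms $L_j$. The $x$-derivative of $P(D)\{f\cdot f\}/f^2$ is again a differential polynomial in $u$. Indeed, $Q$ contributes $Q(\partial)u$. Each of the other terms gives a polynomial in derivatives of $\ln f$ of order at least two, with at most one differentiation in $y$ or $t$. By the local equation of order $m$ we mean (\ref{Pm}).

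\section{Solitonic solutions}

We use the known fact that the two polynomials
\begin{equation}
B_1(X,Y,T)=(X^3-Y)T-3X^2,\qquad B_2(X,Y,T)=X^6-5X^3Y-5Y^2+9XT
\end{equation}
are Hirota integrable. They give the Hirota--Satsuma--Ito and BKP equations \cite{DJKM}, \cite{JM}, \cite{H89}. A proof on the whole zero sets is also given in \cite[Theorem H]{Shi2}.

The expression $P(D)\{f\cdot f\}$ is a polynomial in the $e^{\theta_i}$. Its coefficients involve only the values of $P$ at integer combinations of the $p_i$. Hence Hirota integrability is preserved by linear substitutions, invertible or not. It also passes to a nonzero limit of polynomials of bounded degree, since every zero of the limit is a limit of zeros.

\begin{thm}\label{T1}
Let $P$ be given by (\ref{P6}).

\noindent{\rm (i)} For all values of the twelve constants there is a plane through the origin, other than $k=0$, in which all admissible wave vectors give $N$-soliton solutions. If $\delta\neq0$, both of the planes
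\begin{equation}\label{planes}
z=0\qquad\text{and}\qquad 5\delta z+\beta^2k=0
\end{equation}
have this property.

\noindent{\rm (ii)} If $\delta\beta\ne0$, each plane (\ref{planes}) contains admissible wave vectors with $N$ different $k_i$, for every $N$. For real constants they can be chosen real and with all $A_{ij}>0$, so that $u$ is real and nonsingular for real phases.
\end{thm}

\begin{proof}
(i) Take a plane other than $k=0$ on which $z=\lambda k$, and let $e'$ span its intersection with $k=0$. We claim that $P$ is Hirota integrable on this plane if
\begin{equation}\label{cond}
\lambda\,\big(5\lambda Q(e')+w(e')^2\big)=0 .
\end{equation}
Let $\lambda=0$. For generic $w$ and $Q$ the forms $k,w$ are coordinates on the plane, and $Q=ak^2+w\ell$ with $a\neq0$ and $\ell$ linear. Then $P=-\frac a3B_1(k,-\ell,-3w/a)$. The other $w$ and $Q$ are limits of these.

Let $\lambda\neq0$. By (\ref{cond}) we have $Q+w^2/(5\lambda)=k\ell$ on the plane, with $\ell$ linear. Then $P=\lambda B_2\big(k,-w/(5\lambda),\ell/(9\lambda)\big)$. This proves the claim.

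If $(c_1,c_2)\neq(0,0)$ we may take $e'=e$. Then (\ref{cond}) holds for $\lambda=0$ and, when $\delta\ne0$, for $\lambda=-\beta^2/(5\delta)$. If $c_1=c_2=0$, then $\lambda=c_0$ on every plane. In this case we take for $e'$ a nontrivial zero of the binary form obtained by setting $k=0$ in $5c_0Q+w^2$.

(ii) Write the points of $\Pi_\lambda$ as $kv'+he$, with $v'$ real if the constants are real. Then
\[
P=\delta h^2+\beta k^3h+\lambda k^6+(\text{terms in }k^4,\ kh,\ k^2).
\]
For both planes $\delta X^2+\beta X+\lambda$ has two different roots $\eta\neq0$ and $\eta'$, which are real for real constants. So for large $k$ there is a zero of $P$ with $h\sim\eta k^3$, real in the real case. The number $\tau=1-\eta'/\eta$ equals $1$ on the first plane and satisfies $\tau^2-9\tau+9=0$ on the second. For two such zeros $p_1,p_2$ with first components $\kappa k_1,\kappa k_2$ we get, as $\kappa\to\infty$,
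\begin{equation}\label{ST}
\frac{P(p_1\pm p_2)}{\delta\eta^2\kappa^6}\to\mp3\tau k_1k_2(k_1\pm k_2)^2(k_1^2\pm\chi k_1k_2+k_2^2),\qquad \chi=2-\frac3\tau .
\end{equation}
Here $\chi=-1$ or $\chi=(1\pm\sqrt5)/2$, so $|\chi|<2$. Hence the zeros with first components $\kappa,2\kappa,\dots,N\kappa$ are admissible for large $\kappa$, and each $A_{ij}$ has a positive limit.
\end{proof}

\noindent\textbf{Example.} Example 1 of \cite{GP} has $(a_0,\dots,a_5)=(1,-2,4,5,-1,6)$, $(b_0,b_1,b_2)=(-4,2,3)$, and $(c_0,c_1,c_2)=(5,2,-1)$. Here $\delta=15$, $\beta=-6$, $v=(1,-\frac{17}{15},-\frac{82}{15})$, and $\Delta=-\frac{54849}{25}$. In particular $\delta\beta\Delta\neq0$ for generic constants. The planes are $l=5k+2\omega$ and $25l=137k+50\omega$. The first one shows that (\ref{fN}) is a solution for all admissible wave vectors with
\[
l_i=5k_i+2\omega_i,\qquad 15\omega_i^2+(92k_i-6k_i^3)\omega_i+128k_i^2-17k_i^4=0 .
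\]

\section{Solutions with many solitons}

\begin{thm}\label{T2}
Let $P$ be given by (\ref{P6}) with $\delta\neq0$ and $\Delta\neq0$. Let $p_1,\dots,p_N$ be admissible, and suppose that the $k_i$ take more than $1176$ values. Then (\ref{fN}) is an $N$-soliton solution if and only if one of the planes (\ref{planes}) contains all the $p_i$.
\end{thm}

\begin{thm}\label{T3}
Let $P$ be given by (\ref{Pm}) with $m=2n\geq8$. Suppose that
\[
\det(k,L_{n-1},L_n)\neq0,\qquad \det(L_{n-2},L_{n-1},L_n)\neq0,\qquad Q(e)\neq0,
\]
where $e$ spans the line $k=L_n=0$. Then in every $N$-soliton solution the $k_i$ take at most $m(3m-4)^2$ values.
\end{thm}

Both conditions of Theorem \ref{T2} are needed. The BKP equation has $\delta=0$, and its wave vectors fill a surface. If $\delta\beta\neq0$ and $\Delta=0$, there is a third family. To see it, scale $e$ so that $Q(e)=1$, put $b=w(e)$, and write $p=kv+he$. Then
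\begin{equation}\label{third}
P=h^2+bk^3h-2b^2k^6+w(v)k^4+Q(v)k^2 .
\end{equation}
For $\Delta=0$ this equals $(h+2bk^3-dk)(h-bk^3+dk)$ with $d=w(v)/(3b)$. In terms of $Y=(dk-h)/(8b)$ it is a combination of $k(k^3-4Y)$ and $(k^3-4Y)(k^3+8Y)$. Both are bilinear equations of the KdV hierarchy \cite{JM}, so all KdV multi-solitons give solutions.

\subsection{A curve of wave vectors}

For two vectors $p_1,p_2$ we always write $S=P(p_1+p_2)$ and $T=P(p_1-p_2)$. For a third vector $r$ we put $R(p)=P(r+p)$ and
\begin{align}
&\Phi(p_1,p_2)=R(p_1+p_2)R(-p_1)R(-p_2)+R(-p_1-p_2)R(p_1)R(p_2),\nonumber\\
&F(p_1,p_2,r)=T\,\Phi(p_1,p_2)+S\,\Phi(p_1,-p_2).\label{F}
\end{align}
This is Hirota's three-soliton polynomial, split as in \cite[Lemma 2.2]{Shi3}. It is symmetric in its three arguments. For different $i,j,j'$ the coefficient of $e^{\theta_i+\theta_j+\theta_{j'}}$ in $P(D)\{f\cdot f\}$ is a nonzero multiple of $F(p_i,p_j,p_{j'})$. If $R^o$ and $R^e$ are the odd and even parts of $R$, then
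\begin{equation}\label{OE}
\tfrac12\Phi(p_1,p_2)=R^e(p_1+p_2)(R^o_1R^o_2+R^e_1R^e_2)-R^o(p_1+p_2)(R^e_1R^o_2+R^o_1R^e_2).
\end{equation}
Here and below a subscript $i$ on a function denotes its value at $p_i$.

\begin{Le}\label{curve}
Let $P$ have degree $m$. Suppose that the $k_i$ of an $N$-soliton solution take more than $m(3m-4)^2$ values. Then there is an algebraic set $V\subset\{P=0\}$ which contains all the $p_i$ and satisfies $F=0$ on $V^3$. Moreover, $V$ contains an irreducible curve $\Gamma$ on which $k$ is not constant and which is not a line through the origin.
\end{Le}

\begin{proof}
Put $X=\{p_1,\dots,p_N\}$ and $d=3m-4$. Let $V$ be the common zero set of $P$ and of all polynomials of degree at most $d$ that vanish on $X$. On zeros of $P$, the polynomial $F$ vanishes when two arguments coincide. So $F=0$ on $X^3$.

If $P(r)=0$ we may replace $R(p)$ by $P(r+p)-P(r)$. The odd and even parts of this function of $p$ have degrees at most $m-1$ and $m-2$ in $r$. By (\ref{OE}), $F(p_1,p_2,\cdot)$ agrees on $P=0$ with a polynomial of degree at most $d$. Applying this to the three arguments in turn gives $F=0$ on $V^3$.

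Give an irreducible variety $Y$ the weight $d^{\dim Y}\deg Y$. The components of $P=0$ have total weight at most $md^2$. If a variety in this list is not contained in $V$, cut it by a defining polynomial of $V$ which does not vanish on it, and replace it by the components of the intersection. By B\'ezout's theorem the total weight does not increase. Repeating this shows that $V$ has at most $md^2$ irreducible components.

One component therefore contains two points $p_i,p_j$ with $k_i\neq k_j$. Let $\Gamma$ be an irreducible curve in this component through both points. It is not a line through the origin, because $P(p_i+p_j)\neq0$.
\end{proof}

For $m=6$ the bound is $6\cdot14^2=1176$. Since $k$ is not constant on $\Gamma$, this curve has a Puiseux branch $r=r(\kappa)$ with $k(r)=\kappa\to+\infty$. A linear form on this branch is either zero or asymptotic to $c\kappa^s$ with $c\ne0$. We call $s$ its degree, with $s=-\infty$ in the first case. Throughout, $\varepsilon=1/\kappa$.

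\subsection{Limits of the three-soliton condition}

\noindent{\bf 1. One large wave vector}

\begin{Le}\label{large}
Suppose that there are constants $C_\kappa\ne0$, linear forms $\ell_\kappa$, and nonzero numbers $\epsilon_\kappa\to0$ such that $C_\kappa e^{-\ell_\kappa}R$ has odd part $M+o(1)$ and even part $\epsilon_\kappa(E+o(1))$, pointwise. Then for all $p_1,p_2\in V$
\begin{equation}\label{Psi}
T\,\Psi(p_1,p_2)+S\,\Psi(p_1,-p_2)=0,
\end{equation}
where $\Psi(p_1,p_2)=M_1M_2E(p_1+p_2)-M(p_1+p_2)(E_1M_2+M_1E_2)$. If $M$ is linear and $E=\alpha k^3M+G$ with a quadratic form $G$, this reads
\begin{multline}\label{key}
3\alpha M_1M_2k_1k_2\big[(M_1+M_2)(k_1+k_2)T+(M_1-M_2)(k_1-k_2)S\big]\\
=(S+T)\,G(M_2p_1-M_1p_2).
\end{multline}
\end{Le}

\begin{proof}
The arguments in each product in $\Phi$ add up to zero, so the factor $e^{-\ell_\kappa}$ does not change $\Phi$. By (\ref{OE}), $C_\kappa^3\Phi=2\epsilon_\kappa(\Psi+o(1))$. Now $F=0$ gives (\ref{Psi}). In the special case,
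\[
\Psi(p_1,p_2)=3\alpha M_1M_2k_1k_2(M_1+M_2)(k_1+k_2)-G(M_2p_1-M_1p_2).\qedhere
\]
\end{proof}

\noindent{\bf 2. Three large wave vectors}

\vspace{0.1cm}
For $k_1,k_2,k_3>0$ and $\sigma_i\in\{0,\pm1\}$ put $\pi_s=\sum\sigma_ik_i^s$. A linear form of degree $s$ takes the value $c\kappa^s(\pi_s+o(1))$ at $\sum\sigma_ir(\kappa k_i)$. Suppose that $P(\sum\sigma_ir(\kappa k_i))$, divided by a constant times a power of $\kappa$, tends to a polynomial $P_0$ in the $\pi_s$. We call $P_0$ the \emph{limiting form} of the branch.

We regard $P_0$ as a polynomial with one coordinate for each $\pi_s$, the first being $k$. It vanishes on the curve $r_0(\kappa)=(\kappa,\kappa^s,\dots)$, $\kappa>0$. We say that $P_0$ \emph{passes} if its three-soliton polynomial vanishes on all triples of points of this curve. Since $F=0$ on $\Gamma^3$, the limiting form of a branch of $\Gamma$ passes. The following lemma is proved in the Appendix.

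\begin{Le}\label{forms}
{\rm (a)} The form $(\pi_3-\pi_1^3)(\pi_3+(\tau-1)\pi_1^3)$ passes only if
\[
(\tau-1)(2\tau-3)(\tau^2-9\tau+9)=0 .
\]
None of the following forms passes. Here $\mu,j,B$ are odd integers.
\begin{itemize}
\item[\rm (b)] $\pi_1^\mu\pi_s-\pi_{s_1}\pi_{s_2}$, where $s_1+s_2=\mu+s$ and $s_1,s_2>3$, and either $\mu=5$, $s>1$ or $\mu\geq7$, $s>2$.
\item[\rm (c)] $\pi_1^j(\pi_1^2\pi_s-\pi_{s+2})$, where $j\geq3$ and $s$ is real.
\item[\rm (d)] $\pi_1^{B-1}(\alpha\pi_1^3\pi_{-3}+\alpha'\pi_1\pi_{-1}-\alpha-\alpha')$, where $B\geq3$ and $\alpha(\alpha+\alpha')\neq0$.
\item[\rm (e)] $\alpha\pi_1^{B+2}\pi_{B-2}+\alpha'\pi_1^B\pi_B-(\alpha+\alpha')\pi_B^2$, where $B\geq5$ and $(\alpha,\alpha')\neq(0,0)$.
\end{itemize}
\end{Le}

Part (a) is known; see \cite{Ram} and \cite[Theorem D]{Shi2}. Part (b) limits the growth of the branch.

\begin{Le}\label{growth}
Let $B\geq3$ be odd. Suppose that in linear coordinates $(k,h,z)$
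\begin{equation}\label{normal}
P=z\,U_2(k)+h\,U_1(k)+U_0(k)+q(h,z),
\end{equation}
where $\deg U_2=B+2$, $\deg U_1\leq B$, $\deg U_0\leq B+1$, and $q$ is a quadratic form with $q(1,0)\neq0$. Then $Z=z(r)$ and $H=h(r)$ satisfy $Z=O(\kappa^{B-2})$ and $H=O(\kappa^B)$.
\end{Le}

\begin{proof}
Let $s$ and $s'$ be the degrees of $Z$ and $H$. We cannot have both $s'>B$ and $s'\geq s+2$, because $H^2$ would then dominate all other terms of $P(r)=0$. So it is enough to prove $s\leq B-2$.

Suppose that $s>B-2$. Then $s'<s+2$, and the terms with $U_1$ and $U_0$ have smaller degree than $ZU_2$. Hence $q(H,Z)\sim-ZU_2(\kappa)$. Write $q=q(1,0)(h+\gamma_1z)(h+\gamma_2z)$. The degrees $s_1,s_2$ of the two factors add up to $s+B+2$. The difference of the factors is a multiple of $z$. So either $s_1=s_2$, or the larger of them is $s$ and the smaller is $B+2$. In both cases $s_1,s_2>3$. The limiting form is $\pi_1^{B+2}\pi_s-\pi_{s_1}\pi_{s_2}$, which contradicts Lemma \ref{forms}(b).
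\end{proof}

\subsection{Order six: proof of Theorem \ref{T2}}

Sufficiency is Theorem \ref{T1}. For necessity take $V$, $\Gamma$, and $r$ as above. Scale $e$ so that $Q(e)=1$, and put $b=w(e)$ and $h=Q(p,e)$. Then $b^2=\beta^2/\delta$, and $(k,h,z)$ are coordinates. The forms $Q-h^2$ and $w-bh$ depend only on $k$ and $z$. Lemma \ref{growth} with $B=3$ gives constants $\lambda,\eta$ such that
\[
Z=\lambda\kappa+o(\kappa),\qquad H=\eta\kappa^3+o(\kappa^3),\qquad \eta^2+b\eta+\lambda=0 .
\]

\noindent\textbf{Case 1: $\eta\neq0$.} Put $\tau=2+b/\eta$, so that $\lambda=(1-\tau)\eta^2$. The limiting form is the one in Lemma \ref{forms}(a). In particular $\tau\neq2$ and $\tau\neq-3$. Thus $b\neq0$, and $\lambda/b^2=(1-\tau)/(\tau-2)^2$. This ratio is $0$ for $\tau=1$, it is $-2$ for $\tau=\frac32$, and it is $-\frac15$ for the other two roots.

We first show that $\Gamma\subset\Pi_\lambda$. The odd and even parts of $R$ are $\kappa^5(M+o(1))$ and $\kappa^4(E+o(1))$, where
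\[
M=z+(5\lambda+3b\eta)k,\qquad E=5kz+(10\lambda+3b\eta)k^2=5kM+3(\tau+3)\eta^2k^2 .
\]
Since $M$ vanishes at $M_2p_1-M_1p_2$, equation (\ref{key}) with $\alpha=0$ gives
\begin{equation}\label{alt}
(S+T)(k_1z_2-k_2z_1)^2=0\qquad\text{for all }p_1,p_2\in V.
\end{equation}
For $p_2=r$ we have $S+T=2\kappa^4(E(p_1)+o(1))$. So every point of $V$ satisfies $E=0$ or $z=\lambda k$. Both sets are unions of planes of the form $k=0$ or $\Pi_{\lambda'}$. Since $\Gamma$ is irreducible, $z/k$ is constant on it, and the constant is $\lambda$.

Next we exclude $\tau=\frac32$. In this case $P$ has the form (\ref{third}) on $\Pi_\lambda$. Its discriminant with respect to $h$ is $k^2\big(9b^2k^4-4w(v)k^2-4Q(v)\big)$. This is not a square, because $\Delta\neq0$. So (\ref{third}) is irreducible and $\Gamma$ is its whole zero set. Then $\Gamma$ also has a branch with $H\sim b\kappa^3$. This branch has $\tau=3$, contrary to Lemma \ref{forms}(a). Hence $\Pi_\lambda$ is one of the planes (\ref{planes}).

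It remains to exclude a point $p_0\in V$ with $k_0\neq0$ and $z_0\neq\lambda k_0$. For $p\in\Pi_\lambda$, expanding (\ref{P6}) gives
\[
K(p):=\tfrac12\big[P(p_0+p)+P(p_0-p)\big]-P(p)=k\,(3bk_0^2h+d_3k^3+d_1k)
\]
with constants $d_1,d_3$. By (\ref{alt}), $K$ vanishes on $\Gamma$, and this forces $d_3=-3b\eta k_0^2$. So for $p_1,p_2$ on the branch
\[
K(p_1\pm p_2)=\mp9b\eta k_0^2\,k_1k_2(k_1\pm k_2)^2 .
\]
Now use (\ref{F}) and (\ref{OE}) with $p_0$ in place of $r$. The even part vanishes at $p_1$ and $p_2$, so
\[
0=F(p_1,p_2,p_0)=2P(p_0+p_1)P(p_0+p_2)\big[TK(p_1+p_2)-SK(p_1-p_2)\big].
\]
Since $E(p_0)=0$ and $k_0\neq0$, we have $M(p_0)\neq0$. Thus $P(p_0+r)\neq0$ for large $\kappa$, and $(k_1+k_2)^2T+(k_1-k_2)^2S=0$ far out on the branch. By (\ref{ST}) this requires $\chi=0$, that is $\tau=\frac32$, which has been excluded. So all the wave vectors of the solution lie in $\Pi_\lambda$.

\vspace{0.2cm}
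\noindent\textbf{Case 2: $\eta=0$.} Now $\lambda=0$, $Z=o(\kappa)$, and $r=o(\kappa^3)$. Put $W=w(r)$. Suppose that some $p_0\in V$ has $k_0z_0\neq0$. We shall reach a contradiction, which shows that all the wave vectors lie in $\Pi_0$. Using $P(r)=0$ we have
\begin{align*}
\varepsilon^5R={}&z(1+\varepsilon k)^5+\varepsilon^2w(1+\varepsilon k)^3+Z\big[(1+\varepsilon k)^5-1\big]\\
&+\varepsilon^2W\big[(1+\varepsilon k)^3-1\big]+\varepsilon^5\big[2Q(r,p)+Q(p)\big].
\end{align*}
After multiplication by $e^{-5\varepsilon k}$ the odd part is $z+o(1)$, and the even part is
\[
\varepsilon^3\Big[\tfrac53k^3z-2kw-Jk^2+o(1)\Big],\qquad J=15\kappa Z+12W/\kappa=o(\kappa^2).
\]
We apply Lemma \ref{large} and evaluate the resulting identity at the pair $(p_0,r)$. For this pair
\[
S+T\sim10k_0z_0\kappa^4,\qquad S-T\sim2z_0\kappa^5,\qquad Zk_0-z_0\kappa\sim-z_0\kappa .
\]
If $|J|\to\infty$, then (\ref{key}) holds with $M=z$, $\alpha=0$, and $G=-k^2$, which contradicts these estimates. So $J$ has a finite limit $J_0$, and (\ref{key}) holds with $\alpha=\frac53$ and $G=-k(J_0k+2w)$. Dividing it by $S+T$ gives
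\[
-z_0^2\kappa^3Z\,(1+o(1))=-z_0^2\kappa\,(1+o(1))\big(J_0\kappa+2W+O(Z)\big).
\]
Therefore
\begin{equation}\label{WZ}
J_0\kappa+2W=\kappa^2Z\,(1+o(1)).
\end{equation}
Together with the definition of $J$ this gives $\kappa Z\to J_0/3$ and $W/\kappa\to-J_0/3$.

Let $J_0\neq0$. Then $Q(r)=-\kappa^5Z-\kappa^3W=o(\kappa^4)$, so $H=o(\kappa^2)$. The limiting form is $\pi_1^3(\pi_1^2\pi_{-1}-\pi_1)$, contrary to Lemma \ref{forms}(c).

Let $J_0=0$. The forms $w$ and $z$ are independent. This is clear if $\beta\neq0$, and for $\beta=0$ it follows from $z(v)=0$ and $\Delta=\delta w(v)^2\neq0$. If $Z\equiv0$, then $W\equiv0$ by (\ref{WZ}), and $\Gamma$ is a line through the origin. So $Z\not\equiv0$ and $W\sim\kappa^2Z/2$. Since $W$ and $Z$ are $o(\kappa)$, the form $k$ is not a combination of $w$ and $z$. Hence $r=\kappa v_0+O(\kappa^2Z)$ for a fixed vector $v_0$, and $P(r)=0$ becomes
\[
\big(\tfrac32+o(1)\big)\kappa^5Z=-Q(v_0)\kappa^2 .
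\]
Thus $Z$ has degree $-3$, and the limiting form is $\pi_1^2(\pi_1^3\pi_{-3}+\frac12\pi_1\pi_{-1}-\frac32)$. This contradicts Lemma \ref{forms}(d). \qed

\subsection{Higher orders: proof of Theorem \ref{T3}}

Suppose that the bound fails, and take a branch $r$ of the curve of Lemma \ref{curve}. Put $h=L_{n-1}$, $z=L_n$, and $B=2n-3\geq5$. By the three hypotheses, $P$ has the form (\ref{normal}) with $q(1,0)\ne0$, $\deg U_1=B$, and $\deg U_0=B-1$. Let $d$ be the largest of the degrees of $ZU_2$, $HU_1$, and $U_0$. By Lemma \ref{growth} we have $B-1\leq d\leq2B$. The coefficients of a limiting form add up to zero, because $P(r)=0$.

If $d=2B$, the limiting form is of type (e). If $d<2B$, then $H$ and $Z$ have degrees at most $d-B$. Since $2(d-B)<d$, the form $q$ does not contribute to the limit. For $B-1<d<2B$ the limiting form is therefore of type (c), with $j=B$ and $s=d-B-2$. For $d=B-1$ it is
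\[
\pi_1^{B-1}(\alpha\pi_1^3\pi_{-3}+\alpha'\pi_1\pi_{-1}-\alpha-\alpha'),\qquad \alpha+\alpha'\neq0 .
\]
This is of type (d) if $\alpha\neq0$. If $\alpha=0$ it is of type (c), with $j=B-2$ and $s=-1$. Every case contradicts Lemma \ref{forms}. \qed

\section{Conclusion}

The generic twelve-constant equation of \cite{GP} has $N$-soliton solutions for every $N$. Those with many different solitons form exactly two families, and each such solution depends on only two linear combinations of $x,y,t$. From order eight on, a generic local equation has a bounded number of different solitons. Only the three-soliton conditions were used for these restrictions.

We do not claim that the bound $m(3m-4)^2$ is optimal. We have not classified the solutions below this bound, nor those of the sixth order equations with $\delta=0$ or $\Delta=0$.

\section*{Appendix: The limiting forms}
\setcounter{equation}{0}
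\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Lemma \ref{forms}. In each part we assume that $P_0$ passes, and $F$ and $R$ refer to $P_0$ and $r_0(\kappa)$. Lemma \ref{large} holds for points of this curve, with the same proof. We write
\[
S=P_0(r_0(1)+r_0(\rho)),\qquad T=P_0(r_0(1)-r_0(\rho)),\qquad \Lambda=(1+\rho)^2T+(1-\rho)^2S .
\]
For a series $g(\xi)=\xi+\cdots$ we define $\varphi_i$ by $g=\xi\exp(\varphi_1\xi+\varphi_2\xi^2+\cdots)$. For $g_n=((1+\xi)^n-1)/n$ we have $\varphi_1=(n-1)/2$ and
\begin{equation}\label{phi}
\begin{gathered}
\varphi_2=\frac{(n-1)(n-5)}{24},\qquad \varphi_3=-\frac{(n-1)(n-3)}{24},\\
\varphi_5=\frac{(n-1)(n-5)(n^2+6n-19)}{1440}.
\end{gathered}
\end{equation}

\vspace{0.2cm}
\noindent{\bf Part (a).} Take $(k_1,k_2,k_3)=(3,2,1)$. In each of the four terms of $F$ the factors $\pi_3-\pi_1^3$ have the product $-349920$. The remaining factors give
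\begin{align*}
&(216\tau-180)(\tau+18)(8\tau+18)(\tau+6)+(64\tau-30)(\tau+18)(64\tau-36)(27\tau-18)\\
&+(8\tau+12)(125\tau-90)(8\tau+18)(18-27\tau)-18(125\tau-90)(64\tau-36)(\tau+6)\\
&\qquad=-51840(\tau-1)(2\tau-3)(\tau^2-9\tau+9).
\end{align*}

\noindent{\bf Part (b).} Let $k,z,h,h'$ be the coordinates for $\pi_1,\pi_s,\pi_{s_1},\pi_{s_2}$. Then
\[
\varepsilon^{\mu+s}R=(1+\varepsilon k)^\mu(1+\varepsilon^sz)-(1+\varepsilon^{s_1}h)(1+\varepsilon^{s_2}h').
\]
Multiply by $e^{-\ell}$, where $\ell=\frac{\mu-1}2\varepsilon k+c\,\varepsilon^sz$ and $c=\frac{\mu+1}{2\mu}$. This removes the terms $k^2$ and $kz$. The odd part becomes $\mu\varepsilon(k+o(1))$. The even part becomes $\mu\varphi_3\varepsilon^4k^4-c\,\varepsilon^{2s}z^2+o(\varepsilon^4)$, where $\varphi_3\neq0$ belongs to $g_\mu$.

So Lemma \ref{large} applies with $M=k$ and $E=\alpha k^4-\gamma z^2$. Here $\alpha\neq0$ exactly when $s\geq2$, and $\gamma\neq0$ exactly when $s\leq2$. Equation (\ref{key}) gives
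\[
3\alpha\Lambda=-\gamma(S+T)(1-\rho^{s-1})^2 .
\]
As $\rho\to0$ we have $S+T\sim\mu(\mu-1)\rho^2$ and $\Lambda=\mu(\mu-5)\rho^2+o(\rho^2)$. For $\mu=5$ this forces $\gamma=0$. Thus $s>2$ in all cases, and $\Lambda\equiv0$. This requires $\mu=5$. But then $\Lambda=-10\rho^4+6\rho^{s+1}+o(\rho^4)$, which is not identically zero for any $s$.

\vspace{0.2cm}
\noindent{\bf Part (c).} Take $k_1=1$ and $k_{2,3}=\rho\pm d$, and let $d\to0$. Then $P_0(p_2-p_3)=O(d^4)$, while $P_0(p_2+p_3)\to6\cdot2^j\rho^{j+s+2}\neq0$. The coefficient of $d^2$ in $F$ therefore gives
\begin{equation}\label{coll}
P''\,TS+P'\,(T_\rho S-TS_\rho)=0 .
\end{equation}
Here $P'$ and $P''$ are the first two derivatives of $P_0$ at $r_0(1)$ in the direction $r_0'(\rho)$:
\[
P'=2+s\rho^{s-1}-(s+2)\rho^{s+1},\qquad P''=4j+2+2(j+2)s\rho^{s-1}-2j(s+2)\rho^{s+1}.
\]
Both $S$ and $T$ are nonzero finite sums of powers of $\rho$. Their logarithmic derivatives are thus $O(1/\rho)$ as $\rho\to\infty$, and (\ref{coll}) gives $P''=O(P'/\rho)$. This is impossible. If $s>-1$, then $P''/P'\to2j$. If $s\leq-1$, then $P'$ is bounded and $P''$ tends to $4j+2$ or $2j+2$.

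\vspace{0.2cm}
\noindent{\bf Part (d).} Here we let $\kappa\to0$, for which the proof of Lemma \ref{large} is unchanged. We have $\kappa^3R/\alpha=(k+\kappa)^{B+2}+O(\kappa^2)$. So we may take $M=k^{B+2}$ and $E=k^{B+1}$, and (\ref{Psi}) becomes
\[
(1+\rho)^{B+1}(1+\rho+\rho^2)T+(1-\rho)^{B+1}(1-\rho+\rho^2)S=0 .
\]
Thus $T$ vanishes to order at least $B+1$ at $\rho=1$. But $T\sim-(\alpha+\alpha')(1-\rho)^{B-1}$ there.

\vspace{0.2cm}
\noindent{\bf Part (e).} Let $k,z,h$ be the coordinates for $\pi_1,\pi_{B-2},\pi_B$, and put
\[
g(\xi)=\alpha\big[(1+\xi)^{B+2}-1\big]+\alpha'\big[(1+\xi)^B-1\big].
\]
Then $T(\rho)=S(-\rho)$, $S=g(\rho)+\alpha\rho^{B-2}(1+\rho)^{B+2}+O(\rho^B)$, and
\[
\varepsilon^{2B}R=g(\varepsilon k)+\alpha\varepsilon^{B-2}z(1+\varepsilon k)^{B+2}+\varepsilon^Bh\big[\alpha'(1+\varepsilon k)^B-(\alpha+\alpha')(2+\varepsilon^Bh)\big].
\]
If $g'(0)=0$, then $\alpha\ne0$ and $g\sim(B+2)\alpha\xi^2$. So $\varepsilon^{2B-2}R$ tends to a nonzero multiple of $k^2$, and (\ref{F}) gives $\Lambda\equiv0$. But $\Lambda\sim2(B+2)\alpha\rho^2$.

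We may therefore assume $g'(0)=1$. With $\nu=2(B+2)\alpha$ we have
\[
g'=(1+\xi)^{B-1}\big(1+\nu\xi+\tfrac12\nu\xi^2\big),
\]
and hence
\begin{equation}\label{cubic}
2\varphi_1=B-1+\nu,\qquad 24\varphi_3=\nu^2(\nu-B-1)-(B-1)(B-3).
\end{equation}
Take $\ell=\varphi_1\varepsilon k+\alpha(B+2-\varphi_1)\varepsilon^{B-2}z$. The odd part of $e^{-\ell}\varepsilon^{2B}R$ is $\varepsilon(k+o(1))$, and its even part is
\begin{equation}\label{even}
\varphi_3\varepsilon^4k^4+(\varphi_5+\varphi_2\varphi_3)\varepsilon^6k^6+O(\varepsilon^8+\varepsilon^{B+1}).
\end{equation}

Suppose that $\varphi_3\neq0$. Then (\ref{key}) gives $\Lambda\equiv0$, which says that $S/(1+\rho)^2$ is odd. So $\varphi_1=2$ and $\nu=5-B$. In particular $\alpha=0$ if $B=5$, and hence $S=g+O(\rho^5)$ for every $B$. Oddness now also gives $\varphi_3=\frac23$. But (\ref{cubic}) gives $\varphi_3<0$ for $\nu\leq0$.

So $\nu$ is a root of the monic cubic in (\ref{cubic}). This cubic is negative at all integers up to $B+1$ and positive at all larger integers. It is therefore irreducible over $\mathbb{Q}$.

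\emph{Let $B\geq7$.} If $\varphi_5\neq0$, then by (\ref{even}) Lemma \ref{large} applies with $M=k$ and $E=k^6$. It gives
\[
(1+\rho)^2(1+\rho+\rho^2)T+(1-\rho)^2(1-\rho+\rho^2)S=0 .
\]
The coefficient of $\rho^2$ gives $\varphi_1=3$, which is impossible because $\nu$ is irrational. Thus $\varphi_5=0$.

The coefficient of $\xi^8$ in $g(\xi)^2g(-2\xi)$ is $12(5\varphi_5+6\varphi_2\varphi_3)$. So $5\varphi_5+6\varphi_2\varphi_3$ is a polynomial in $\nu$ of degree at most three with rational coefficients. It shares a root with the irreducible cubic $\varphi_3$, so it is a constant multiple of $\varphi_3$. For $\nu=0$ and $\nu=2$ we have $g=g_n$, with $n=B$ and $n=B+2$ respectively. For these, (\ref{phi}) gives
\[
\frac{5\varphi_5+6\varphi_2\varphi_3}{\varphi_3}=\frac{(n-2)(n-5)(n-7)}{6(n-3)} .
\]
This is strictly increasing for $n\geq7$, a contradiction.

\emph{Let $B=5$.} The cubic is $\nu^3-6\nu^2-8$, and $\alpha=\nu/14$, $\alpha'=(2-\nu)/10$. The value of $F$ at $(k_1,k_2,k_3)=(3,2,1)$ is a polynomial in $\nu$ over $\mathbb{Z}[1/70]$. It vanishes at a root of the cubic, so it is divisible by the cubic over this ring. The cubic equals $41$ at $\nu=7$. Hence $41$ must divide the value of $F$ for $\nu=7$, that is for $P_0=\frac12\pi_1^5(\pi_1^2\pi_3-\pi_5)$. One of the four terms has $\pi_1=0$, and the other three give
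\[
F=3^4\cdot12^5\big(-170\cdot32\cdot23\cdot4-4^5\cdot45\cdot32\cdot34\cdot8+5^5\cdot22\cdot100\cdot23\cdot8\big).
\]
The bracket equals $863419200=41\cdot21059004+36$. This contradiction completes the proof. \qed

\end{document}
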